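\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Rplus}{\mathbb{R}_{\geqslant 0}}
\newcommand{\wh}[1]{{\widehat{#1}}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Limit Distributions of CBI-Processes: A Direct Proof]{A Direct Proof of the L\'evy-Khintchine Formula for Limit Distributions of CBI-Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keller-Ressel and Mijatovi\'c expressed the L\'evy-Khintchine triplet of the limit distribution of a continuous-state branching process with immigration (CBI-process) through the immigration subordinator and the scale function of the branching mechanism. We give a short proof of their theorem in full generality. The shift rule for Laplace transforms turns one of the generalized Riccati equations into a mixture of exact derivatives, and integration over time then produces the decomposition. Pinsky's formula for the limit is not used and follows as a corollary.
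\end{abstract}

\maketitle

\section{Introduction}

The class of CBI-processes goes back to \citet{Kawazu1971}. Each such process is determined by an immigration mechanism $F$ and a branching mechanism $R$, which drive a pair of differential equations for its Laplace transform. When a limit distribution exists, its Laplace exponent is
\begin{equation}\label{Eq:Pinsky}
l(u)=-\int_0^u\frac{F(s)}{R(s)}\,\dd s .
\end{equation}
This was announced by \citet{Pinsky1972}; see also \citet{Ogura1970}, and \citet[Thm.~3.20]{Li2011} for a proof. The main theorem of \citet[Thm.~3.1]{KM2012} goes further. It gives the drift $\gamma$ and the L\'evy density $k(x)/x$ of the limit explicitly, in terms of the scale function $W$ of $R$.

The earlier derivations known to us pass through the integral in \eqref{Eq:Pinsky}. \citet{KM2012} first prove Pinsky's theorem, and obtain a triplet, as yet unknown, from the infinite divisibility of the marginals. They identify it by means of the generator of the immigration subordinator, an approximation of its L\'evy measure, and uniqueness of Laplace transforms. The shortest derivation we know is that of \citet[Sec.~3]{CLP2018}, who factor $-F/R$ into two Laplace transforms and obtain $k$ as a convolution. They work with Ogura's representation of the semigroup, under subcriticality, Grey's condition and analyticity of the mechanisms at $0$. Their calculation adapts to the general case if Pinsky's theorem is supplied and the convolution is rearranged. Special cases are also computed in \citet{Handa2012}.

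In this article we read the triplet directly off the differential equations. The argument rests on the identity
\begin{equation}\label{Eq:intro}
F(s)=-R(s)\left(\gamma+\int_0^\infty \ee^{-sx}k(x)\,\dd x\right).
\end{equation}
Along a solution of $\dot\psi=R(\psi)$, the factor $-R(\psi)\ee^{-x\psi}$ is the time derivative of $\ee^{-x\psi}/x$. As $\psi$ runs from $u$ to $0$, it therefore integrates to the L\'evy-Khintchine kernel $(1-\ee^{-ux})/x$. No prior formula for the limit is needed, no generator or convolution appears, and infinite divisibility is a conclusion rather than an input. The only results quoted about the processes are the two that define $(F,R)$ and $W$, without which the theorem cannot be stated.

Only the proof is our contribution. Divided by $-R(s)$, identity \eqref{Eq:intro} appears in both \citet{KM2012} and \citet{CLP2018}; here it follows from the shift rule in two lines. Writing $l(u)$ as the time integral of $F(\psi)$ is also the usual first move towards \eqref{Eq:Pinsky}, as in the appendix of \citet{KM2012}.

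\section{Preliminaries}

\subsection{CBI-Processes and their Limit Distributions}

Throughout, $X=(X_t)_{t\ge0}$ is a conservative CBI-process. This means that $X$ is a stochastically continuous Markov process on $\Rplus=[0,\infty)$ such that
\begin{equation}\label{Eq:CBI}
\EE^x\left[\ee^{-uX_t}\right]=\ee^{-\phi(t,u)-x\psi(t,u)},\qquad t,u,x\ge0,
\end{equation}
for some $\Rplus$-valued functions $\phi$ and $\psi$.

\begin{thm}[\citet{Kawazu1971}]\label{Thm:KW}
The functions $\phi$ and $\psi$ solve the generalized Riccati equations
\begin{equation}\label{Eq:Riccati}
\partial_t\phi=F(\psi),\quad \phi(0,u)=0,\qquad\qquad \partial_t\psi=R(\psi),\quad \psi(0,u)=u,
\end{equation}
where
\begin{align}
F(s)&=bs+\int_{(0,\infty)}\left(1-\ee^{-s\xi}\right)m(\dd\xi),\label{Eq:F}\\
R(s)&=-\alpha s^2+\beta s-\int_{(0,\infty)}\left(\ee^{-s\xi}-1+s\xi\mathbf{1}_{\{\xi\le1\}}\right)\mu(\dd\xi).\label{Eq:R}
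\end{align}
Here $\alpha,b\ge0$ and $\beta\in\RR$, and the measures $m$ and $\mu$ integrate $1\wedge\xi$ and $1\wedge\xi^2$ respectively.
\end{thm}

It is visible from these formulas that $F$ and $R$ are continuous and concave on $\Rplus$ and vanish at $0$. A probability law $L$ on $\Rplus$ is the \emph{limit distribution} of $X$ if, under every $\PP^x$, the law of $X_t$ tends weakly to $L$ as $t\to\infty$. Its Laplace exponent is $l(u)=-\log\int\ee^{-ux}\,\dd L(x)$.

\subsection{The Scale Function}

Let $\wh X^R$ be the L\'evy process without positive jumps for which $\log\EE[\exp(s\wh X^R_1)]=-R(s)$.

\begin{thm}[{\citet[Ch.~VII, Thm.~8]{Bertoin1996}}]\label{Thm:scale}
Suppose that $R<0$ on $(0,\infty)$. There is a unique function $W:\RR\to\Rplus$, zero on $(-\infty,0)$ and continuous and non-decreasing on $[0,\infty)$, such that
\begin{equation}\label{Eq:W}
-R(s)\int_0^\infty\ee^{-sx}W(x)\,\dd x=1,\qquad s>0.
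\end{equation}
It is strictly positive on $(0,\infty)$. For $x,h>0$, the ratio $W(x)/W(x+h)$ is the probability that $\wh X^R$, started at $0$, passes above $h$ before it passes below $-x$.
\end{thm}

We call $W$ the \emph{scale function}. In the deterministic case $R(s)=-\lambda s$, which textbooks set aside, all these assertions hold with $W=\lambda^{-1}\mathbf 1_{[0,\infty)}$. The regularity of $W$ that we need is well known and quickly verified.

\begin{lem}\label{Lem:W}
On $(0,\infty)$ the function $W$ is locally Lipschitz, has a finite right derivative $W'_+\ge0$, and satisfies $W(x)=W(0)+\int_0^xW'_+(y)\,\dd y$.
\end{lem}

\begin{proof}
The probability $W(x)/W(x+h)$ is non-decreasing in $x$. Hence the continuous function $\log W$ is midpoint concave, and so concave, on $(0,\infty)$. This gives the first two claims, and the third follows by continuity of $W$ from the right at $0$.
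\end{proof}

\section{L\'evy-Khintchine Decomposition by Integration in Time}

Whenever $R<0$ on $(0,\infty)$, we set
\begin{equation}\label{Eq:gamma_k}
\gamma=bW(0),\qquad k(x)=bW'_+(x)+\int_{(0,\infty)}\left[W(x)-W(x-\xi)\right]m(\dd\xi),\quad x>0.
\end{equation}
By Lemma~\ref{Lem:W}, for fixed $x$ the integrand lies between $0$ and a constant multiple of $1\wedge\xi$. Thus $0\le k(x)<\infty$ for every $x>0$.

\begin{thm}[\citet{KM2012}]\label{Thm:main}
Let $X$ be a CBI-process with limit distribution $L$. Then $R<0$ on $(0,\infty)$, the law $L$ is infinitely divisible, and
\begin{equation}\label{Eq:LK}
l(u)=\gamma u+\int_0^\infty\left(1-\ee^{-ux}\right)\frac{k(x)}{x}\,\dd x,\qquad u\ge0,
\end{equation}
with $\gamma$ and $k$ given by \eqref{Eq:gamma_k}.
\end{thm}

The same computation also yields Pinsky's formula, and his existence criterion in terms of $k$.

\begin{cor}\label{Cor:Pinsky}
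A CBI-process has a limit distribution if and only if $R<0$ on $(0,\infty)$ and $\int_1^\infty k(x)x^{-1}\,\dd x<\infty$. In that case \eqref{Eq:Pinsky} holds.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Both sides of \eqref{Eq:LK} vanish at $u=0$. Fix $u>0$ and write $\psi_t=\psi(t,u)$.

\smallskip
\emph{Step 1.} By \eqref{Eq:CBI} with $x=0$ and $x=1$, both $\phi(t,u)$ and $\phi(t,u)+\psi_t$ tend to the finite number $l(u)$. Together with \eqref{Eq:Riccati} this gives
\begin{equation}\label{Eq:limit}
l(u)=\int_0^\infty F(\psi_t)\,\dd t\qquad\text{and}\qquad\lim_{t\to\infty}\psi_t=0.
\end{equation}
If $R(u)\ge0$, then $R\ge0$ on $[0,u]$ by concavity, and the solution of $\dot\psi_t=R(\psi_t)$ could not descend from $u$ to $0$. So $R(u)<0$, and since $u>0$ was arbitrary, $W$ is defined.

\smallskip
\emph{Step 2.} For $s,\xi>0$, the shift and derivative rules for the Laplace transform turn \eqref{Eq:W} into
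\begin{align*}
1-\ee^{-s\xi}&=-R(s)\int_0^\infty\ee^{-sx}\left[W(x)-W(x-\xi)\right]\dd x,\\
s&=-R(s)\left(W(0)+\int_0^\infty\ee^{-sx}W'_+(x)\,\dd x\right).
\end{align*}
Integrate the first line against $m(\dd\xi)$, using Tonelli's theorem, and add $b$ times the second. The result is
\begin{equation}\label{Eq:key}
F(s)=-\gamma R(s)+\int_0^\infty\left(-R(s)\,\ee^{-sx}\right)k(x)\,\dd x .
\end{equation}
This holds at $s=0$ too, where every term vanishes.

\smallskip
\emph{Step 3.} Put $s=\psi_t$, so that $-R(s)=-\dot\psi_t\ge0$. By Tonelli's theorem, and because $\psi_t$ runs from $u$ to $0$,
\begin{equation}\label{Eq:time}
\begin{split}
\int_0^\infty F(\psi_t)\,\dd t
&=\gamma\int_0^\infty(-\dot\psi_t)\,\dd t+\int_0^\infty\left(\int_0^\infty-\dot\psi_t\,\ee^{-x\psi_t}\,\dd t\right)k(x)\,\dd x\\
&=\gamma u+\int_0^\infty\frac{1-\ee^{-ux}}{x}\,k(x)\,\dd x .
\end{split}
\end{equation}
In view of \eqref{Eq:limit} this is \eqref{Eq:LK}. Since $l(1)<\infty$, the measure $k(x)x^{-1}\dd x$ integrates $1\wedge x$. Hence $l$ is the Laplace exponent of a subordinator, and $L$, being its law at time $1$, is infinitely divisible.
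\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Pinsky}]
The conditions are necessary by Theorem~\ref{Thm:main}. Conversely, assume that they hold. Then $\psi_t$ decreases to a zero of $R$, which must be $0$. Steps 2 and 3 used nothing beyond $R<0$ and $\psi_t\to0$, so $\phi(t,u)+x\psi(t,u)$ converges to the right-hand side of \eqref{Eq:LK} for all $x,u\ge0$. Taking $s=1$ in \eqref{Eq:key} shows that $\int_0^1k(x)\,\dd x<\infty$. Together with the assumption, this makes the limit the Laplace exponent of a probability law. The continuity theorem for Laplace transforms now gives weak convergence. Finally, dividing \eqref{Eq:key} by $-R(s)$ and integrating over $s\in(0,u)$ gives \eqref{Eq:Pinsky}.
\end{proof}

\begin{rem}
Let $Y$ be the branching process with mechanism $R$ and no immigration. For $b=0$ and $m=\delta_\xi$, equation \eqref{Eq:time} reads
\[
\int_0^\infty\EE^\xi\left[1-\ee^{-uY_t}\right]\dd t=\int_0^\infty\left(1-\ee^{-ux}\right)\frac{W(x)-W(x-\xi)}{x}\,\dd x .
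\]
The fraction on the right is the potential density of $Y$ started at $\xi$. It was obtained under Grey's condition by \citet[Sec.~3]{LRY2023}, using the Lamperti transform. This explains the form of $k$: an immigrant group of size $\xi$ contributes the expected occupation measure of its descendants to the L\'evy measure of $L$. The proof above does not rely on this interpretation.
\end{rem}

\end{document}
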